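\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ER}{\texorpdfstring{\ensuremath{\exists\R}}{ER}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Train}{\textnormal{\textsc{Train-F2NN}}}
\newcommand{\Inv}{\textnormal{\textsc{ETR-Inv}}}
\DeclareMathOperator{\ReLU}{ReLU}

\title{Training Fully Connected Neural Networks is \ER-Complete:\\
A Proof with One Gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

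\begin{document}
\maketitle

\begin{abstract}
We study the task of fitting a fully connected two-layer neural network to
given data. Bertschinger, Hertrich, Jungeblut, Miltzow and Weber
[NeurIPS 2023] proved that this task is \ER-complete, already for two inputs,
two outputs, ReLU activation, target error zero, 13 labels and linearly many
data points. We give a short proof of their theorem. A single gadget of five
neurons replaces their three gadgets, no inequality constraints have to be
simulated, and every data point is given explicitly. The new reduction needs
only seven labels. It also recovers their result that optimal weights can
require arbitrary real algebraic numbers.
\end{abstract}

\section{Introduction}

Training a neural network means searching for real parameters under which it
reproduces given data. Abrahamsen, Kleist and Miltzow~\cite{AKM} showed that
this is complete for \ER, the class of problems that reduce to solving
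polynomial equations over the reals. Their networks are wired specifically
for the reduction. Bertschinger, Hertrich, Jungeblut, Miltzow and
Weber~\cite{BHJMW} then proved the same for a fully connected layer of ReLU
neurons between two inputs and two outputs. With a single output, the problem
lies in \NP~\cite{ABMM}.

The source of nonlinearity in~\cite{BHJMW} is simple: if two outputs must
share a neuron, their slopes become related. Most of the proof goes into the
machinery around this idea. One gadget stores variables, a second inverts
them, and a third simulates data points with inequality labels, which the
first two both need. The gadgets are specified by entire lines of data, and a
separate argument for each of them replaces these lines by points.

We show that most of this machinery can be removed. We take the inversion
gadget of~\cite{BHJMW} and leave one more of its slopes free. The result
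does the work of all three gadgets. The reduction then rests on three short
lemmas: one about curves in the plane, one about overlapping stripes, and
one showing that a network has no choice but to follow the stripes.

\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:results} contain the definitions and
the results. Section~\ref{sec:discussion} compares our proof with the
original one, and Section~\ref{sec:related} reviews other work. After a
sketch in Section~\ref{sec:ideas}, we prove membership, hardness and
algebraic universality in Sections~\ref{sec:membership},
\ref{sec:hardness} and~\ref{sec:universality}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Neural Networks}
A \emph{fully connected two-layer network} with $m$ hidden neurons and
activation function $\varphi\colon\R\to\R$ computes
\[
  f(p)=\sum_{\nu=1}^{m} c_\nu\,\varphi\bigl(\langle a_\nu,p\rangle+b_\nu\bigr).
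\]
Its parameters are the \emph{biases} $b_\nu\in\R$ and the \emph{weights}: the
vector $a_\nu$ has one real entry per input, and $c_\nu$ has one per output.
We write $\ReLU(t)=\max\{0,t\}$.

\begin{definition}
An instance of \Train{} consists of such an architecture, an activation
function, a set $D$ of rational \emph{data points} $(p;y)$ with \emph{labels}
$y$, a rational \emph{target error} $\gamma\ge0$, and a nonnegative
\emph{loss function} that vanishes exactly when its two arguments agree.
Activation and loss are computable in polynomial time on a real RAM. The
question is whether some choice of parameters achieves
$\sum_{(p;y)\in D}\operatorname{loss}(f(p),y)\le\gamma$.
\end{definition}

For $\gamma=0$ the choice of loss is irrelevant. We are asking whether some
network \emph{fits} the data, that is, $f(p)=y$ for all $(p;y)\in D$.

\paragraph{Existential Theory of the Reals}
The problem \textsc{ETR} asks whether a Boolean combination of polynomial
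equations and inequalities with integer coefficients has a real solution.
The class \ER{} consists of the problems with a polynomial-time many-one
reduction to \textsc{ETR}. It contains \NP{} and is contained in
$\mathsf{PSPACE}$~\cite{Canny}.

\section{Results}\label{sec:results}

We prove the main theorem of~\cite{BHJMW}, with seven labels in place
of~13.

\begin{theorem}\label{thm:main}
\Train{} is \ER-complete. It remains so under all of the following
restrictions at once:
\begin{itemize}[nosep]
  \item the network has two inputs and two outputs,
  \item the activation function is $\ReLU$,
  \item the target error is $\gamma=0$,
  \item there are between $7m$ and $8m$ data points, where $m$ is the number
        of hidden neurons,
  \item at most seven different labels occur.
\end{itemize}
\end{theorem}

Their second result, \emph{algebraic universality}, follows from the same
reduction.

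\begin{theorem}\label{thm:universality}
For every real algebraic number $\xi$, some instance obeying these
restrictions can be fit with parameters from $\Q[\xi]$, but not with
parameters from any subfield of $\R$ that omits~$\xi$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

\paragraph{Ideas Taken from the Original Proof}
From~\cite{BHJMW} we keep the reduction from \Inv, the encoding of values as
slopes inside stripes, and the use of data points in overlapping stripes as
linear equations. The two rising ramps of our gadget, including their
numerical values, are those of their inversion gadget. Locating breakpoints
by triples of data points is also their idea. So is sampling on three
vertical lines and matching the breakpoints by induction and by sign. We
prove everything we need about these devices and use no lemma
of~\cite{BHJMW}.

\paragraph{What Has Become Simpler}
There are four changes.
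\begin{itemize}
  \item \emph{No variable gadget.} The two rising ramps bound each other's
  slopes, which confines the stored value to $[\frac12,2]$. So one gadget
  both stores and inverts.
  \item \emph{No lower bound gadget and no inequality labels.} Every gadget
  has to return to zero. We leave the slope of this descent free, and it
  provides the only slack that the reduction needs.
  \item \emph{No data lines.} A neuron causes the same change of slope on
  every vertical line. This fact replaces the gadget-by-gadget matching and
  the geometric proof that breaklines are parallel.
  \item \emph{An explicit layout.} All stripes come from one convex integer
  sequence, and one identity rules out unwanted overlaps.
\end{itemize}

\paragraph{Limitations}
We do not claim that seven labels are optimal. Our layout needs two inputs,
so it says nothing about networks with one input and several outputs, a case
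left open in~\cite{BHJMW}.

\section{Related Work}\label{sec:related}

\paragraph{Complexity of Neural Network Training}
To our knowledge, \cite{BHJMW} contains the only earlier proof of hardness
in this setting. For two-layer ReLU networks with one output, Arora, Basu,
Mianjy and Mukherjee~\cite{ABMM} gave an exact combinatorial algorithm, and
Froese and Hertrich~\cite{FH} proved \NP-hardness with two inputs. Hankala,
Hannula, Kontinen and Virtema~\cite{HHKV} relate training with other
activation functions to extensions of \textsc{ETR}, using specially wired
networks. Exact algorithms for architectures of constant size are given by
Brand, Ganian and Rocton~\cite{BGR} and by Myrisiotis~\cite{Myr}.

\paragraph{Existential Theory of the Reals}
Schaefer, Cardinal and Miltzow~\cite{SCM} survey the known \ER-complete
problems. \Inv{} was introduced by Abrahamsen, Adamaszek and
Miltzow~\cite{AAM} to prove hardness of the art gallery problem, a proof
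later simplified by Stade~\cite{Stade}.

\section{Proof Ideas}\label{sec:ideas}

We reduce from systems of additions $X+Y=Z$ and inversions $XY=1$ over
$[\frac12,2]$.

\paragraph{Variables}
A gadget is a function on the input plane that depends on one affine
coordinate~$t$ and vanishes outside a stripe. As $t$ crosses the stripe, its
value travels once around the triangle with corners $(0,0)$, $(6,0)$,
$(6,6)$. Data points prescribe when it passes the midpoint of each side, and
they make it rest at $(0,0)$ and at $(6,6)$. Five neurons leave none to spare
for a rest at $(6,0)$. This ties the speeds on the first two sides together:
they are $1+x$ and $1+1/x$ for some $x\in[\frac12,2]$. The speed on the
diagonal side stays free.

\paragraph{Constraints}
Where stripes overlap, the gadgets add up, so a data point there imposes one
linear equation per output. This gives copying and addition. For an
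inversion, we must compare $x$ in the first output with $1/y$ in the second.
We let a third gadget pass through the data point on its diagonal side. It
adds an adjustable multiple of $(1,1)$, so that in effect only the difference
of the two outputs is prescribed.

\paragraph{Reduction}
We use one gadget per variable and three per constraint. Any two stripes
cross, but three meet only if they belong to the same constraint. Data on
three vertical lines use up all neurons and force the network to be a sum of
gadgets.

\section{\ER-Membership}\label{sec:membership}

\begin{proposition}[\cite{AKM}]\label{prop:membership}
$\Train\in\ER$.
\end{proposition}

\begin{proof}
By Erickson, van der Hoog and Miltzow~\cite{EHM}, a problem lies in \ER{} if
its yes-instances are exactly those with a certificate of polynomially many
real numbers that a real RAM accepts in polynomial time. We take the weights
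and biases as the certificate. The verifier evaluates the network at each
data point, adds up the losses and compares the sum with~$\gamma$.
\end{proof}

\section{\ER-Hardness}\label{sec:hardness}

From now on, networks have two inputs $p=(u,v)$, two outputs and ReLU
activation.

\subsection{Geometry of Two-Layer Networks}

By a \emph{curve} we mean a continuous piecewise linear map
$h=(h^1,h^2)\colon\R\to\R^2$ with finitely many pieces. Its \emph{jump} at
$\tau$ is the right derivative minus the left derivative. We call $\tau$ a
\emph{breakpoint} if this vector is nonzero.

\begin{observation}\label{obs:chord}
Let $t<t'<t''$, and compare $h^j(t')$ with the chord of $h^j$ over $[t,t'']$.
\begin{enumerate}[label=(\roman*),nosep]
  \item If it lies below (above) the chord, then $h^j$ has a positive
  (negative) jump in $(t,t'')$.
  \item If it lies on the chord, then the nonzero jumps of $h^j$ in
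  $(t,t'')$, if any, have both signs.
\end{enumerate}
\end{observation}

Indeed, without positive jumps $h^j$ is concave on $[t,t'']$, so it either
equals its chord or lies strictly above it on $(t,t'')$. The case without
negative jumps is symmetric.

On a vertical line, a network is a curve in the variable $v$. If
$a_{\nu,2}=0$, then neuron $\nu$ is constant on this line. Otherwise
$\langle a_\nu,p\rangle+b_\nu=a_{\nu,2}(v-\theta_\nu(u))$ for an affine
function $\theta_\nu$. Since $\ReLU(-t)=\ReLU(t)-t$, the neuron then
contributes
\begin{equation}\label{eq:neuron}
  d_\nu\ReLU\bigl(v-\theta_\nu(u)\bigr)+(\text{an affine function of }p),
  \qquad d_\nu=|a_{\nu,2}|\,c_\nu .
\end{equation}
So it affects the jump only where its \emph{breakline} $v=\theta_\nu(u)$
crosses the vertical line. The amount $d_\nu$ is the same on all vertical
lines.

\subsection{Preparing the Reduction}

An instance of \Inv{} is a system of equations of the forms $X=1$, $X+Y=Z$
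and $XY=1$, in which variables may repeat. It asks for a solution with all
variables in $[\frac12,2]$. The hardness proof uses the following theorem
and no other outside result.

\begin{theorem}[Abrahamsen, Adamaszek and Miltzow~\cite{AAM}]\label{thm:inv}
\Inv{} is \ER-complete.
\end{theorem}

We replace $X=1$ by $XX=1$, so that only additions and inversions remain.

\subsection{The Gadget}

Let $\rho(t)=\ReLU(t+3)-\ReLU(t-3)$, which is $3+t$ clipped to $[0,6]$. For
$x\in[\frac12,2]$ and $s\ge\frac32$, put $\alpha=1+x$ and $\beta=1+1/x$, and
define the \emph{profile}
\[
  g_{x,s}(t)=\rho\bigl(\alpha(t-4)\bigr)\,(1,0)
            +\rho\bigl(\beta(t-7)\bigr)\,(0,1)
            -\rho\bigl(s(t-13)\bigr)\,(1,1).
\]
See Figure~\ref{fig:gadget}. As $1/\alpha+1/\beta=1$, the first ramp ends
where the second begins. Hence there are only five breakpoints:
\begin{equation}\label{eq:jumps}
\begin{array}{lccccc}
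  \toprule
  \text{breakpoint} & 4-\frac3\alpha & 4+\frac3\alpha=7-\frac3\beta
     & 7+\frac3\beta & 13-\frac3s & 13+\frac3s\\[3pt]
  \text{jump} & (\alpha,0) & (-\alpha,\beta) & (0,-\beta) & (-s,-s) & (s,s)\\
  \bottomrule
\end{array}
\end{equation}
The profile is the sum of the five terms $d\,\ReLU(t-\tau)$, where $\tau$ is
a breakpoint and $d$ its jump. Because $\alpha,\beta,s\ge\frac32$, it
vanishes outside $[2,15]$ and takes these twelve \emph{sample values}:
\begin{equation}\label{eq:samples}
\begin{array}{lcccccc}
  \toprule
  t & 0,1,2 & 4 & 7 & 9,10,11 & 13 & 15,16,17\\
  \text{value} & (0,0) & (3,0) & (6,3) & (6,6) & (3,3) & (0,0)\\
  \bottomrule
\end{array}
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.4cm]
  \draw[very thick,red] (2.5,0)--(5.5,6)--(8.5,6);
  \draw[very thick,blue] (2.5,0)--(5.5,0)--(8.5,6);
  \draw[very thick] (0,0)--(2.5,0);
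  \draw[very thick] (8.5,6)--(11.5,6)--(14.5,0)--(17,0);
  \draw[dotted,thick] (5.5,0)--(5.5,6);
  \foreach \a/\b in {0/0,1/0,2/0,9/6,10/6,11/6,13/3,15/0,16/0,17/0}
    \fill (\a,\b) circle (2.5pt);
  \foreach \a/\b in {4/3,7/6} \fill[red] (\a,\b) circle (2.5pt);
  \foreach \a/\b in {4/0,7/3} \fill[blue] (\a,\b) circle (2.5pt);
  \foreach \a in {0,1,2,4,7,9,10,11,13,15,16,17}
    \node at (\a,-1) {\footnotesize $\a$};
  \foreach \b in {0,3,6} \node at (-0.7,\b) {\footnotesize $\b$};
  \node[red] at (3.2,4) {$1+x$};
  \node[blue] at (8.2,2.2) {$1+1/x$};
  \node at (13.7,3.8) {$-s$};
\end{tikzpicture}
\caption{A profile with its sample values and slopes. The first output is
red, the second is blue, and common parts are black. The dotted line marks
the breakpoint shared by the two rising ramps.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
A curve $h$ with the sample values~\eqref{eq:samples} has at least five
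breakpoints in $(0,17)$. If it has exactly five there, then it agrees with a
profile on $[0,17]$.
\end{lemma}

Before the proof, we record how the stored value $x$ is read. Since
$\alpha,\beta\in[\frac32,3]$, the profile $g=g_{x,s}$ satisfies
\begin{equation}\label{eq:ports}
\begin{aligned}
  g(3)&=(2-x,\,0), & \quad g(6)&=(6,\,2-1/x), & \quad
  g(14)&=\bigl(6-\rho(s)\bigr)\,(1,1),\\
  g(5)&=(4+x,\,0), & g(8)&=(6,\,4+1/x).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Observation~\ref{obs:chord}(i) yields the following breakpoints, each
strictly between the ends of its triple.
\[
\begin{array}{lccccc}
  \toprule
  \text{breakpoint} & \tau_1 & \tau_2 & \tau_3 & \tau_4 & \tau_5\\
  \midrule
  \text{triple} & 1,2,4 & 2,4,7 & 7,9,10 & 10,11,13 & 13,15,16\\
  \text{output used} & h^1 & h^1 & h^2 & h^2 & h^2\\
  \text{its values} & 0,0,3 & 0,3,6 & 3,6,6 & 6,6,3 & 3,0,0\\
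  \text{sign of its jump} & + & - & - & - & +\\
  \bottomrule
\end{array}
\]
Only the first two open intervals overlap, and $\tau_1\ne\tau_2$ because of
the signs. So these are five distinct breakpoints.

Assume there are no others in $(0,17)$. At the triple $4,7,9$, the output
$h^2$ has the values $0,3,6$, so it has a positive jump in $(4,9)$. Only
$\tau_2$ can supply it, hence $\tau_2>4$. Next, apply
Observation~\ref{obs:chord}(ii) to $h^1$ at $0,1,2$, and to $h^2$ at
$9,10,11$ and at $15,16,17$. In none of these intervals are jumps of both
signs available. Therefore
\[
  2\le\tau_1<4<\tau_2<7<\tau_3\le9
  \qquad\text{and}\qquad
  11\le\tau_4<13<\tau_5\le15 .
\]
It follows that $h=(0,0)$ on $[0,\tau_1]$ and on $[\tau_5,17]$, and that
$h=(6,6)$ on $[\tau_3,\tau_4]$. On the piece $[\tau_1,\tau_2]$, the output
$h^2$ vanishes at $\tau_1$ and at~$4$, hence throughout. On
$[\tau_2,\tau_3]$, the output $h^1$ equals $6$ at $7$ and at~$\tau_3$, hence
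throughout. Thus $h(\tau_2)=(6,0)$.

So on $[\tau_1,\tau_2]$, $[\tau_2,\tau_3]$ and $[\tau_4,\tau_5]$, the curve
traverses the three sides of the triangle $(0,0),(6,0),(6,6)$, each at
constant speed. It reaches their midpoints at $4$, $7$ and $13$, which are
therefore the midpoints of these intervals. Write the half-lengths of the
intervals as $3/\alpha$, $3/\beta$ and $3/s$. Each is at most $2$, so
$\alpha,\beta,s\ge\frac32$. Moreover $4+3/\alpha=\tau_2=7-3/\beta$, which
means $(\alpha-1)(\beta-1)=1$. Hence $x=\alpha-1$ lies in $[\frac12,2]$, and
$h=g_{x,s}$ on $[0,17]$.
\end{proof}

\subsection{Global Construction}

Fix an \Inv{} instance $\Phi$ with variables $X_1,\dots,X_r$ and $q$
constraints. We use $K=r+3q$ gadgets and $m=5K$ hidden neurons. Each gadget
$k$ has a variable and an \emph{offset} $o_k$. For $k\le r$, the variable is
$X_k$ and the offset is~$0$. The remaining indices are divided into
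\emph{blocks} of three consecutive ones, one block per constraint:
\[
\begin{array}{lccc}
  \toprule
  \text{constraint} & \text{variables} & \text{offsets} & \text{label}\\
  \midrule
  X+Y=Z & X,\ Y,\ Z & 5,\ 5,\ 3 & (10,0)\\
  XY=1  & X,\ Y,\ X & 5,\ 8,\ 14 & (12,6)\\
  \bottomrule
\end{array}
\]

\subsubsection{Placing the Stripes}

Let $\varepsilon_k=0$ if $k$ is the middle index of a block, and
$\varepsilon_k=1$ otherwise. Define an increasing convex integer sequence by
$w_0=0$, $w_1=1$ and $w_{k+1}=2w_k-w_{k-1}+\varepsilon_k$. With $M=50K$, let
\[
  \lambda_k(u,v)=v-ku-Mw_k,\qquad
  t_k=\lambda_k+o_k,\qquad
  S_k=\{p\in\R^2 : 0\le t_k(p)\le17\}.
\]
We call $S_k$ the \emph{stripe} of gadget $k$. Different stripes have
different slopes.

\begin{lemma}\label{lem:layout}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
  \item If three stripes have a common point, then their indices form a
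  block.
  \item For each block, some point satisfies $t_k=o_k$ for all three of its
  indices $k$.
  \item If $p=(u,v)\in S_k$ with $u\ge0$, then $t_i(p)>34$ for all $i<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j<k$, the terms in $u$ and $v$ cancel in
\[
  (k-j)\lambda_i-(k-i)\lambda_j+(j-i)\lambda_k=-M\Delta,
  \quad\text{where }\Delta=(k-j)w_i-(k-i)w_j+(j-i)w_k .
\]
At a point of $S_i\cap S_j\cap S_k$ we have
$|\lambda_i|,|\lambda_j|,|\lambda_k|\le17$. The left side then has absolute
value at most $34(k-i)<M$, so the integer $\Delta$ is zero. This says that
$w_j$ lies on the chord from $w_i$ to $w_k$. By convexity, $\varepsilon$
vanishes at every index strictly between $i$ and~$k$. Middle indices are
never adjacent, so $i,j,k$ is a block, proving~(i).

For a block, $\Delta=\varepsilon_j=0$. So $\lambda_k$ vanishes where the
lines $\lambda_i=0$ and $\lambda_j=0$ cross, proving~(ii). For~(iii), note
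that $t_k(p)\ge0$ and
\[
  t_i(p)-t_k(p)=(k-i)u+M(w_k-w_i)+o_i-o_k\ge M-14>34 . \qedhere
\]
\end{proof}

\subsubsection{The Data Points}

Let $L_0,L_1,L_2$ be the vertical lines $u=0,1,2$. The data consist of three
kinds of points.
\begin{description}
  \item[Sample points.] For each of these lines, each gadget $k$ and each
  position $t$ in~\eqref{eq:samples}, take the point of the line with
  $t_k=t$. Its label is the sample value at~$t$.
  \item[Copy points.] For each gadget $k>r$, say with variable $X_i$, take
  the point with $t_i=6$ and $t_k=8$. Its label is $(12,6)$.
  \item[Constraint points.] For each block, take the point from
  Lemma~\ref{lem:layout}(ii), with the label of the block.
\end{description}
Each data point lies only in the stripes used to define it. For sample points
this is Lemma~\ref{lem:layout}(iii). For the other points it follows from
Lemma~\ref{lem:layout}(i), since indices $i\le r$ belong to no block and
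blocks are disjoint.

Call a function \emph{standard} if it has the form
\[
  F(p)=\sum_{k=1}^{K} g_{x_k,s_k}\bigl(t_k(p)\bigr)
  \qquad\text{with all } x_k\in[\tfrac12,2] \text{ and } s_k\ge\tfrac32 .
\]
The $k$-th summand vanishes outside $S_k$ and takes five neurons,
by~\eqref{eq:jumps}. So every standard function is computed by a network with
$m$ hidden neurons and fits all sample points. The converse holds as well.

\begin{lemma}\label{lem:rigid}
If a network $f$ with $m$ hidden neurons fits all sample points, then $f$ is
standard.
\end{lemma}

\begin{proof}
\emph{Counting.}
Fix one of the lines $L_u$. On it, each $t_k$ equals $v$ plus a constant, and
the $K$ stripes cut out disjoint segments. By Lemma~\ref{lem:gadget}, $f$ has
at least five breakpoints in each segment. Each of the $5K$ neurons causes at
most one. So every neuron has the form~\eqref{eq:neuron} and causes a
breakpoint of its own, with jump $d_\nu$, and each segment contains exactly
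five of these. By Lemma~\ref{lem:gadget} again, $f$ is a profile in $t_k$ on
$S_k\cap L_u$.

\emph{Matching.}
We show by induction on $k$ that the same five breaklines meet $S_k$ on all
three lines. Take one of the five that cross $L_1$ in $S_k$. By induction, it
crosses $L_0$ and $L_2$ in stripes of index at least $k$. So $t_k\ge0$ at
both of these crossings, by Lemma~\ref{lem:layout}(iii). The average of these
two values is the value of $t_k$ at the crossing with $L_1$, which is at most
$17$. Thus both are at most $34$, and by Lemma~\ref{lem:layout}(iii) both
crossings lie in~$S_k$.

\emph{Identifying.}
The three profiles found in $S_k$ therefore have the same five jumps
$d_\nu$. The jumps in~\eqref{eq:jumps} have five different sign patterns, and
they determine $x$ and $s$. So the three profiles are one and the same
$g_{x_k,s_k}$, and each of the five neurons causes the same breakpoint $\tau$
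of it on all three lines. Its breakline is then the line $t_k=\tau$,
and~\eqref{eq:neuron} equals $d_\nu\ReLU(t_k-\tau)$ up to an affine function.
Summing over all neurons, $f$ differs from the standard function with
parameters $x_k,s_k$ by an affine function. This difference vanishes at the
sample points, which are not collinear, so it is zero.
\end{proof}

It remains to evaluate a standard function at the other data points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Proposition~\ref{prop:membership}. By Theorem~\ref{thm:inv},
hardness follows if $\Phi$ is solvable exactly when a network with $m$ hidden
neurons fits our data. By Lemma~\ref{lem:rigid} and the remark before it, we
may replace ``network'' by ``standard function''. By~\eqref{eq:ports}, a
standard function takes the following values, where $\sigma_k=6-\rho(s_k)$.
\[
\begin{array}{lll}
  \toprule
  \text{data point} & \text{value} & \text{label}\\
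  \midrule
  \text{copy point of } i,k & (12,\ 6-1/x_i+1/x_k) & (12,6)\\
  \text{addition block } i,j,k & (10+x_i+x_j-x_k,\ 0) & (10,0)\\
  \text{inversion block } i,j,k & (10+x_i+\sigma_k,\ 4+1/x_j+\sigma_k) & (12,6)\\
  \bottomrule
\end{array}
\]
Suppose all these points are fit. The first row says that gadgets with the
same variable store the same value. The second says $x_i+x_j=x_k$. The third
says $x_i=2-\sigma_k=1/x_j$. Hence $(x_1,\dots,x_r)\in[\frac12,2]^r$
solves~$\Phi$.

Conversely, given a solution of $\Phi$, let $x_k$ be the value of the
variable of gadget $k$, and let $s_k=1+x_k\in[\frac32,3]$. Then all copy and
addition points are fit. In an inversion block,
$\sigma_k=2-x_k=2-x_i=2-1/x_j$, so its point is fit too.

There are $36K+4q$ data points, which is between $7m$ and $8m$ because
$3q\le K$. The labels are the five sample values together with $(10,0)$ and
$(12,6)$. Since $w_k\le K^2$, each point solves a $2\times2$ linear system
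with integer coefficients of size $O(K^3)$. So the instance is rational and
can be computed in polynomial time.
\end{proof}

\section{Algebraic Universality}\label{sec:universality}

Abrahamsen and Miltzow~\cite[Corollary~2]{AM} show that for every real
algebraic $\xi$, some \Inv{} instance has a solution in $\Q[\xi]$ but none in
a field that omits $\xi$. Theorem~\ref{thm:universality} follows by applying
the next lemma to that instance.

\begin{lemma}
Let $\F$ be a subfield of $\R$. Then $\Phi$ has a solution in $\F$ if and
only if the data constructed from $\Phi$ can be fit by a network with $m$
hidden neurons and parameters in~$\F$.
\end{lemma}

\begin{proof}
Given a solution in $\F$, choose $x_k$ and $s_k$ as in the proof of
Theorem~\ref{thm:main}. All entries of~\eqref{eq:jumps} then lie in $\F$, and
each $t_k$ has integer coefficients. So the resulting network has its
parameters in~$\F$.

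Conversely, let a network $f$ with parameters in $\F$ fit the data. Then $f$
is standard, and its values $x_1,\dots,x_r$ solve $\Phi$. The point
$p\in L_0$ with $t_i(p)=5$ is rational, so $f(p)\in\F^2$. It lies in no
stripe except $S_i$, so $f(p)=(4+x_i,0)$. Hence $x_i\in\F$ for all $i\le r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek and T.~Miltzow.
The art gallery problem is \ER-complete.
\emph{Journal of the ACM} 69(1):4:1--4:70, 2022. arXiv:1704.06969.

\bibitem{AKM} M.~Abrahamsen, L.~Kleist and T.~Miltzow.
Training neural networks is \ER-complete.
\emph{NeurIPS}, 2021. arXiv:2102.09798.

\bibitem{AM} M.~Abrahamsen and T.~Miltzow.
Dynamic toolbox for ETRINV. arXiv:1912.08674, 2019.

\bibitem{ABMM} R.~Arora, A.~Basu, P.~Mianjy and A.~Mukherjee.
Understanding deep neural networks with rectified linear units.
\emph{ICLR}, 2018.

\bibitem{BHJMW} D.~Bertschinger, C.~Hertrich, P.~Jungeblut, T.~Miltzow and
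S.~Weber. Training fully connected neural networks is \ER-complete.
\emph{NeurIPS}, 2023. Full version: arXiv:2204.01368.

\bibitem{BGR} C.~Brand, R.~Ganian and M.~Rocton.
New complexity-theoretic frontiers of tractability for neural network
training. \emph{NeurIPS}, 2023. arXiv:2607.20811.

\bibitem{Canny} J.~Canny.
Some algebraic and geometric computations in PSPACE. \emph{STOC}, 1988.

\bibitem{EHM} J.~Erickson, I.~van der Hoog and T.~Miltzow.
Smoothing the gap between NP and \ER. \emph{FOCS}, 2020.

\bibitem{FH} V.~Froese and C.~Hertrich.
Training neural networks is NP-hard in fixed dimension.
\emph{NeurIPS}, 2023. arXiv:2303.17045.

\bibitem{HHKV} T.~Hankala, M.~Hannula, J.~Kontinen and J.~Virtema.
Complexity of neural network training and ETR: extensions with effectively
continuous functions. arXiv:2305.11833, 2023.

\bibitem{Myr} D.~Myrisiotis.
The complexity of exactly training constant-size ReLU networks.
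arXiv:2612.42320.

\bibitem{SCM} M.~Schaefer, J.~Cardinal and T.~Miltzow.
The existential theory of the reals as a complexity class: a compendium.
arXiv:2407.18006, 2024.

\bibitem{Stade} J.~Stade.
The point-boundary art gallery problem is \ER-hard. \emph{SoCG}, 2025.

\end{thebibliography}

\end{document}
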